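\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\del}{\partial}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\whhf}{\widehat{\mathit{HF}}}
\newcommand{\whhfk}{\widehat{\mathit{HFK}}}
\newcommand{\whhfl}{\widehat{\mathit{HFL}}}
\newcommand{\whcfd}{\widehat{\mathit{CFD}}}
\newcommand{\lp}[1]{\langle #1\rangle}

\title{Genus two mutation and the rank of knot Floer homology in $S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conway mutation preserves the total dimension of the hat version of knot Floer homology over $\F_2$, and Moore and Starkston asked whether genus two mutation does too. We show that it does not: there are genus two mutant knots in $S^3$ whose knot Floer homologies have different total dimensions, and the difference can be arbitrarily large. The mutation is performed along a Heegaard torus that meets the knot twice. It follows that none of the $2^{l-1}$ versions of link Floer homology over $\Z$ is a genus two mutation invariant of $l$-component links, even as an ungraded group. The proof shows that invariance for knots in $S^3$ would force a form of invariance for spatial graphs and for other sutured manifolds, where it can be refuted.
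\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology \cite{OSknot}, \cite{Ras} and its refinement for links \cite{OSlink} categorify the Alexander polynomial. An $l$-component link $L\subset S^3$ has one hat theory $\whhfl(L,\F_2)$ over $\F_2$, and Sarkar \cite{Sar} constructed $2^{l-1}$ lifts $\whhfl(L,\Z,\mf{o})$ of it to the integers, indexed by orientation systems. He also asked for pairs of links that look the same to some of these theories and different to others. Mutation is the classical way of producing links that look the same, and the coarsest piece of information shared by all the theories is the number $\dim\whhfl(L,\F_2)$. This paper is about whether mutation can change that number.

Genus two mutation cuts a link complement along a closed surface of genus two and reglues by the hyperelliptic involution. Every Conway mutation of a knot is a composition of at most two such moves \cite{DGST}. For knots, the operation preserves the hyperbolic volume \cite{Rub}, the Alexander polynomial \cite{CL} and the colored Jones polynomials \cite{DGST}. Already Conway mutation can change the bi-graded group $\whhfk$ \cite{OSmut}. However, Baldwin and Levine conjectured \cite{BL}, and Zibrowius proved \cite{Zib}, that it preserves the $\delta$-graded group over $\F_2$, and hence the total dimension. In the same spirit, mutation along a separating torus preserves $\dim\whhf$ \cite{Xiu}, \cite{HRW}. In genus two, Moore and Starkston \cite{MS} found infinitely many mutant pairs of knots with different $\delta$-graded groups. All of their pairs have equal total dimensions, and they asked whether this always happens. For closed three-manifolds, Clarkson \cite{Cla} showed that every other non-trivial regluing of a surface of genus at least two can change $\dim\whhf$, and Baldwin and Sivek \cite{BSconc} conjectured that genus two mutation cannot.

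We answer the question of Moore and Starkston in the negative. Let $S^3=V\cup_T V'$ be the genus one Heegaard splitting, and let $K$ be a knot that meets $T$ transversely in two points. Let $\tau$ be an elliptic involution of $T$ that exchanges these points. Regluing $V$ by $\tau$ produces another knot $K^\tau$, which lies in $S^3$ because $\tau$ extends over $V$. Tubing $T$ along one of the two arcs of $K$ exhibits $K^\tau$ as a genus two mutant of $K$ \cite{DGST}. Our main result, Theorem \ref{thm:main}, is that \emph{there is such a knot with}
\[
\dim\whhfk(K,\F_2)\neq\dim\whhfk(K^\tau,\F_2).
\]
In Theorem \ref{thm:last} we deduce that the difference can be arbitrarily large, that all the integral theories fail to be invariant, and that there are mutant knots in $S^3$ all of whose integer surgeries are distinguished by $\dim\whhf$.

The proof assumes invariance for all knots and enlarges the class of objects for which it holds. The difficulty is that the sutured manifolds in which we can compute are neither knot complements nor, in general, subsets of $S^3$. In Section \ref{sec:graphs} we tie pairs of strands into figure-eight knots, and use this to pass from knots to trivalent graphs with signed vertices. From graphs we pass to Dehn surgeries. In Section \ref{sec:mobius} we use a M\"obius band to isolate a set of $\SpinC$ structures that is not preserved by $\tau$. This turns invariance into a family of linear relations among the dimensions of some Seifert fillings, and these relations contradict a count of generators in a small Heegaard diagram.

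Several ingredients are adapted from earlier work. The interplay between mutation and conjugation is the mechanism behind \cite{Xiu}, \cite{HRW} and \cite{Zib}. Gluing $R_+$ to $R_-$ in order to study a sutured manifold goes back to Kronheimer and Mrowka \cite{KM}. Lemma \ref{lem:middle} is a variant of the large surgery formula \cite{OSknot}, \cite{Ras}. Long twisting was used to study mutation by Lambert-Cole \cite{LC}, and the description of a contact two-handle by surgery is from \cite{BScont}. Our argument does not produce a diagram of $K$, and it says nothing about dimensions over fields of other characteristic. We assume familiarity with sutured Floer homology and with bordered Floer homology for torus boundary.

\section{Floer homology}

The numbered paragraphs below record the results that we will cite. They are followed by three lemmas. Coefficients are in $\F_2$ unless we say otherwise.

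\subsection{}\label{para:sut}
The sutures $\gamma$ of a sutured manifold $Y$ divide $\del Y$ into $R_+$ and $R_-$. We assume that every component of $\del Y$ contains a suture, and that the parts of $R_+$ and $R_-$ in it have equal Euler characteristics. We write $|Y|=\dim\SFH(Y,\gamma)$ \cite{Juh1}. The exterior of a knot $K$ with two meridional sutures has $|Y|=\dim\whhfk(K)$. Exchanging $R_+$ and $R_-$ does not change $|Y|$, and removing a ball doubles it. If $Y$ is irreducible and not taut, then $|Y|=0$ \cite[Proposition 9.18]{Juh1}. By the connected sum formula, $|Y|=0$ also holds whenever $\del Y$ is connected and $R_+$ or $R_-$ is compressible.

\subsection{}\label{para:dec}
Let $\Sigma\subset Y$ be a connected oriented properly embedded surface, with non-empty boundary transverse to $\gamma$. Suppose that each component of $R_\pm$ contains at most one closed component of $\del\Sigma$, and that this curve is not null-homologous in it. Evaluation on $\Sigma$ defines a grading $A$ on $\SpinC$ structures, with $A(\mf{s})-A(\mf{s}')=(\mf{s}-\mf{s}')\cdot\Sigma$, which depends only on the restriction of a vector field to $\Sigma$. By the adjunction inequality \cite{Juh3}, $\SFH(Y)$ is supported in a range of
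\[
1+\tfrac12|\del\Sigma\cap\gamma|-\chi(\Sigma)
\]
consecutive gradings. The groups at the two ends of this range are the sutured Floer homologies of the decompositions along $\Sigma$ and $-\Sigma$, compatibly with $\SpinC$ structures \cite[Theorem 1.3]{Juh2}, \cite{Juh3}. In particular, decomposing along a product disk, or along a product annulus of the above kind, does not change $|Y|$.

\subsection{}\label{para:bord}
Let $Z$ have a torus boundary component parametrized by curves $f$ and $g$, and let the rest of $\del Z$ be non-empty and sutured. An admissible diagram for $Z$ gives a bounded finite-dimensional $A_\infty$-module $\mc{M}$ over the torus algebra $\mc{A}$ \cite{LOT}, \cite{Zar}. For a type $D$ structure $N$, put $h(N)=\dim H_*(\mc{M}\boxtimes N)$. If $N$ is the invariant of a manifold $X$, which may have further sutured boundary, then the pairing theorem gives
\[
h(N)=2|Z\cup X|.
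\]
The factor of two appears because gluing along the punctured torus leaves a ball missing. We have $h=\sum_{\mf{t}}h_{\mf{t}}$, where $\mf{t}$ runs over the $\SpinC$ structures on $Z$ with no condition imposed on the torus, and the pairing theorem respects the restrictions of $\SpinC$ structures to $Z$ and $X$. A homomorphism $H_1(Z)\to\Q$ induces a grading on $\mc{M}$, in which $\rho_{23}$ and $\rho_{12}$ have, up to sign, the degrees of $f$ and $g$.

\subsection{}\label{para:loops}
We use the loop calculus of Hanselman and Watson \cite{HW}. For $k>0$, $k=0$ and $k<0$ respectively, the segment with label $k$ is
\[
\bullet\xrightarrow{\rho_1}\circ\xleftarrow{\rho_{23}}\cdots\xleftarrow{\rho_{23}}\circ\xleftarrow{\rho_3}\bullet,\qquad
\bullet\xrightarrow{\rho_{12}}\bullet,\qquad
\bullet\xrightarrow{\rho_{123}}\circ\xrightarrow{\rho_{23}}\cdots\xrightarrow{\rho_{23}}\circ\xrightarrow{\rho_2}\bullet,
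\]
with $|k|$ vertices $\circ$. (It is their $d_{-k}$.) Joining segments cyclically gives a type $D$ structure $\lp{k_1,\ldots,k_p}$. Let $\Theta$ be a single $\circ$ with a $\rho_{23}$ arrow to itself. For a suitable orientation of $f$, the structures $\Theta$, $\lp{n}$ and $\lp{0,1}$ are the invariants of the solid tori with meridians $f$, $g+nf$ and $2g+f$.

To \emph{merge} two bordered manifolds is to glue them to two boundary components of $(\text{pair of pants})\times S^1$, with $f$ as the fiber and $g$ along the base. Suppose that both invariants are sums of loops of the above kind. By \cite[Section 5]{HW}, each pair of loops $\lp{k_1,\ldots,k_p}$, $\lp{l_1,\ldots,l_q}$ contributes to the invariant of the merge the loops $\lp{k_i+l_j,k_{i+1}+l_{j+1},\ldots}$, one for each diagonal of the toroidal $p\times q$ grid.

\begin{lem}\label{lem:double}
Adding two parallel sutures along a curve in $R_\pm$ that does not bound a disk in $\del Y$ doubles $|Y|$.
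\end{lem}

\begin{proof}
Let $C$ be the component of $R_\pm$ containing the curve. Add the two sutures, and decompose along the surface obtained by pushing the interior of $C$ into $Y$. This surface is zero in $H_2(Y,\del Y)$, so every $\SpinC$ structure is outer and the decomposition preserves $\SFH$ \cite[Theorem 1.3]{Juh2}. The result is the disjoint union of the original manifold and a product $C\times I$ with two extra sutures. A diagram for the latter is obtained by puncturing $C$ once on each side of the curve, taking the curve as $\beta$, and taking a circle around the two punctures as $\alpha$. There are two generators, whose $\SpinC$ structures differ by the class of the curve. No bigon avoids the boundary, so the differential is zero.
\end{proof}

\begin{lem}\label{lem:loops}
In the setting of Paragraph \ref{para:bord}, suppose that $f$ has infinite order in $H_1(Z)$, and let $c_{\mf{t}}=h_{\mf{t}}(\Theta)$.
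\begin{enumerate}
\item For $n\geq0$, we have $\left|h_{\mf{t}}\lp{n}-nc_{\mf{t}}\right|\leq h_{\mf{t}}\lp{0}$.
\item For all sufficiently large $a$ and all $b$, we have $h_{\mf{t}}\lp{a+1,b}=h_{\mf{t}}\lp{a,b}+c_{\mf{t}}$.
\item If $g+nf$ has infinite order in $H_1(Z)$, then $h_{\mf{t}}\lp{n,n}=2h_{\mf{t}}\lp{n}$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that a loop $N$ has non-zero total degree in some grading of $\mc{M}$. The box product of $\mc{M}$ with the infinite cyclic cover of $N$ is graded, and the deck transformation shifts the grading. So this complex is a direct sum of copies of $\mc{M}\boxtimes N$ that are permuted freely, and the $p$-fold cover of $N$ gives $p$ copies. This proves (3). It also shows that $h_{\mf{t}}$ takes the value $nc_{\mf{t}}$ on the $n$-fold cover of $\Theta$.

For $n>0$, the loop $\lp{n}$ has generators $x,y_1,\ldots,y_n$, with $\delta x=\rho_1y_1+\rho_3y_n$ and $\delta y_i=\rho_{23}y_{i-1}$ for $i>1$. The elements $y_1+\rho_2x,y_2,\ldots,y_n$ span a copy of the $n$-fold cover of $\Theta$, and the quotient is $\lp{0}$. This proves (1).

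For (2), grade $\mc{M}$ so that $\rho_{23}$ has degree one. Let $y_1,\ldots,y_{a+1}$ be the vertices $\circ$ in the first segment of $\lp{a+1,b}$, and give $m\otimes y_i$ the weight $i\pm\deg m$, with the sign for which differentials inside the segment preserve weights. Since $\mc{M}$ is bounded and finite-dimensional, for large $a$ the generators with weight in $[a/2,a/2+1)$ do not interact with the ends of the segment. They span a direct summand isomorphic to $\mc{M}\boxtimes\Theta$. Deleting them, and lowering $i$ by one in the generators of higher weight, leaves $\mc{M}\boxtimes\lp{a,b}$.
\end{proof}

\begin{lem}\label{lem:eight}
Let $Z$ be as in Paragraph \ref{para:bord}, and let $\mu,\lambda$ be dual slopes on its torus. Form $Z_8$ by gluing in the exterior of the figure-eight knot, with its meridian on $\mu$ and its longitude on $\lambda$. Form $Z_0$ by Dehn filling along $\lambda$, and form $Z_\mu$ by placing two sutures of slope $\mu$ on the torus. Then $|Z_8|=|Z_0|+|Z_\mu|$.
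\end{lem}

\begin{proof}
By \cite[Theorem 11.26]{LOT}, the invariant of the zero-framed figure-eight exterior is the direct sum of that of the unknot exterior and the loop
\begin{equation}\label{eq:square}
x_-\xrightarrow{\rho_3}p_-\xrightarrow{\rho_2}u\xrightarrow{\rho_{123}}q_+\xleftarrow{\rho_1}x_+\xleftarrow{\rho_2}p_+\xleftarrow{\rho_3}v\xrightarrow{\rho_1}q_-\xleftarrow{\rho_{123}}x_-.
\end{equation}
It suffices to show that this loop is the invariant of $T^2\times I$, with one end bordered in the same way and two sutures of slope $\mu$ on the other end.

Let $N=N_0\oplus N_1$ be a reduced model of that invariant, with coefficient maps $D_I$. It is graded by $H_1(T^2\times I)$. We use coordinates, called column and height, in which $D_1,D_2,D_3$ have degrees $(\frac12,-\frac12)$, $(\frac12,\frac12)$, $(-\frac12,\frac12)$. Then $(1,0)$ and $(0,1)$ correspond to $\lambda$ and $\mu$. The spaces $N_0$ and $N_1$ are the sutured Floer homologies obtained by placing two sutures of slope $\mu$ and $\lambda$, respectively, on the bordered end \cite{Zar}. In the first case, a product annulus cuts the manifold into a solid torus with six longitudinal sutures. So $N_0$ has dimension four and lies in one column, say column $0$, and $D_{12}=0$. In the second case we have the exterior of the Hopf link, so $N_1$ has one generator at each corner of a unit square. We put these at heights $\pm\frac12$.

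Consider the bordered-sutured diagram on a punctured torus in which the only $\beta$ circle is parallel to the boundary, with a further puncture in the outer region. Its type $A$ module is the quotient of $\iota_0\mc{A}$ with basis $\iota_0,\rho_1,\rho_{12},\rho_{123}$. Gluing it on places two contractible sutures on the bordered end, so its box product with $N$ is acyclic by Paragraph \ref{para:sut}. This box product is
\[
N_0\xrightarrow{D_1}N_1\xrightarrow{D_2}N_0\xrightarrow{D_3}N_1,
\]
together with the longer arrows $D_{23}$ and $D_{123}$, and it splits according to columns. As $D_{23}$ is nilpotent, acyclicity forces the two columns of $N_1$ to be $-\frac12$ and $\frac12$. Call their generators $p_\pm$ and $q_\pm$, where the sign is that of the height.

Acyclicity in the right column says that $D_{23}q_\pm=0$, and that $(D_1,D_{123})$ maps $N_0$ isomorphically onto two copies of that column. Hence $N_0$ has a basis $x_+,u,v,x_-$, at heights $1,0,0,-1$, on which $D_1$ and $D_{123}$ act as in \eqref{eq:square}. Acyclicity in the left column says that $D_2$ and $D_3$ form a short exact sequence with middle term $N_0$. So $D_2p_+=x_+$, $D_3x_-=p_-$, and $D_2p_-$ is a non-zero combination of $u$ and $v$.

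Filling the bordered end along $\lambda$ gives a product sutured manifold. The corresponding box product is $N_1$ with the differential $D_1D_2$, so this map has rank one. Since $D_1D_2p_+=q_+$, we get $D_2p_-=u$, and then $D_3u=0$ and $D_3v=p_+$. The only other arrow allowed by the grading is $D_{23}p_-=p_+$. If it is present, replacing $u$ by $u+\rho_3p_+$ removes it.
\end{proof}

\section{Spatial graphs}\label{sec:graphs}

Let $T=\R^2/\Z^2$ be the Heegaard torus, let $w=(0,0)$ and $z=(0,\frac12)$, and let $\tau(x,y)=(-x,\frac12-y)$. Let $F$ be the complement in $T$ of small disks around $w$ and $z$. We will explore the consequences of the following hypothesis, and eventually refute it.
\begin{equation}\tag{$*$}\label{hyp}
\dim\whhfk(K)=\dim\whhfk(K^\tau)\quad\text{for every knot $K$ with }K\pitchfork T=\{w,z\}.
\end{equation}

A \emph{half} is a compact oriented three-manifold $M$ with a copy of $F$ in its boundary, such that the rest of the boundary is connected and is divided by sutures into regions with $\chi(R_+)=\chi(R_-)$. Exchanging $R_+$ and $R_-$ gives a half $\overline{M}$. Glue two halves $M$ and $M'$ along $F$, and add sutures parallel to $\del F$ so that the signs of the regions alternate and there is at least one suture. If the resulting manifold has $m$ sutures in all, put
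\[
r(M,M')=2^{-m/2}\,|M\cup M'|.
\]
By Lemma \ref{lem:double}, this number does not change when we add pairs of parallel essential sutures, so it is well defined. Define $r^\tau(M,M')$ in the same way, gluing by $\tau$, and put
\[
\Delta(M,M')=r(M,M')+r(\overline{M},M')-r^\tau(M,M')-r^\tau(\overline{M},M').
\]
By Paragraph \ref{para:sut}, $\Delta$ is unchanged if either half is replaced by its bar. Call a half \emph{symmetric} if $\tau$ extends to a diffeomorphism of it that preserves the sutures, either preserving or exchanging $R_\pm$. If one of the halves is symmetric, then $\Delta(M,M')=0$.

Let $\Gamma$ be a connected graph in $V$ or $V'$, with two univalent ends at $w$ and $z$, whose other vertices are trivalent and carry signs that add up to zero. The boundary of the exterior of $\Gamma$ contains a pair of pants for each trivalent vertex. Give it the sign of the vertex, and place meridional sutures on the edges accordingly. We call the result a \emph{graph half}, and also denote it by $\Gamma$. If two graph halves have no trivalent vertices, then they form a knot, and \eqref{hyp} says exactly that $\Delta=0$ for all such pairs.

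\begin{thm}\label{thm:graphs}
If \eqref{hyp} holds, then $\Delta(\Gamma,\Gamma')=0$ for all graph halves $\Gamma$ and $\Gamma'$.
\end{thm}

\begin{proof}
We begin with three local relations. Each of them is valid for $r$ and $r^\tau$, with any graph half on the other side, and each is compatible with reversing all the signs. So each is valid for $\Delta$.

\emph{Bridges.} Call an edge a bridge if it disconnects the graph obtained by joining the two ends of $\Gamma$. Given a bridge $AB$, subdivide another edge near $A$ by a vertex $A'$, and another edge near $B$ by a vertex $B'$. Join $A'$ to $B'$ by an edge parallel to the path $A'ABB'$. Give $A'$ the sign of $A$, and give $B'$ the opposite sign. The signs change exactly twice around the new face, so with the fewest possible sutures on its edges, the face is a product disk. Decomposing along it merges two sutures and gives back the exterior of $\Gamma$, with meridional sutures and the original signs. Thus the move divides $r$ by $\sqrt2$ and removes a bridge. We may therefore assume that our graphs have no bridges.

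\emph{Triangles.} Replace a vertex by a small triangle. If the three new vertices have the same sign, then the triangular face compresses $R_+$ or $R_-$, and $r=0$. If their signs are $\varepsilon,\varepsilon,-\varepsilon$ in some order, then the face is a product disk. As before, $r$ is then $1/\sqrt2$ times its value for a single vertex of sign $\varepsilon$.

\emph{Splitting.} Let $AB$ be an edge, and fix the signs of the other vertices so that they add up to zero. Write $\Gamma_{+-}$ and $\Gamma_{-+}$ for the two ways of giving opposite signs to $A$ and $B$. Replace the edge by two parallel strands, each joining an edge at $A$ to an edge at $B$. There are two ways of pairing up these edges. By Fleischner's splitting lemma \cite{Fle}, at most one of the three ways of splitting a four-valent vertex of a connected bridgeless graph fails to give a connected bridgeless graph. So one of our two pairings gives a bridgeless graph half $\Gamma_0$, with two vertices fewer. Let $\Gamma_8$ be obtained from $\Gamma_0$ by tying the two strands, in parallel, into a figure-eight knot.

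Let $U$ be a small circle around the two strands. Apply Lemma \ref{lem:eight} to the exterior of $U$ and the glued graph, taking $\mu$ to be the longitude of $U$ and $\lambda$ its meridian. Then $Z_0$ and $Z_8$ are the manifolds built from $\Gamma_0$ and $\Gamma_8$. The twice-punctured disk bounded by $U$ is a pair of pants in $Z_\mu$. With enough sutures on the strands, its boundary circles lie in three distinct annular components of $R_+$. By Paragraph \ref{para:dec}, there are only two gradings. The two decompositions are the manifolds built from $\Gamma_{+-}$ and $\Gamma_{-+}$, and each has five more sutures than $Z_0$. Hence
\begin{equation}\label{eq:split}
r(\Gamma_8,\Gamma')-r(\Gamma_0,\Gamma')=2^{5/2}\bigl(r(\Gamma_{+-},\Gamma')+r(\Gamma_{-+},\Gamma')\bigr).
\end{equation}

We now induct on the total number of trivalent vertices, among bridgeless graphs. The base case is \eqref{hyp}. By symmetry, we may assume that $\Gamma$ has a trivalent vertex. If it has exactly two, then $\Gamma_{-+}=\overline{\Gamma}_{+-}$, and \eqref{eq:split} gives $2\Delta(\Gamma,\Gamma')=0$.

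Otherwise, $\Gamma$ contains a path $ABC$ through three distinct vertices whose signs are not all equal. After reversing all the signs if necessary, exactly one of the three is negative. Keeping the remaining signs fixed, let $\Delta_A$, $\Delta_B$, $\Delta_C$ be the values of $\Delta$ when the negative one is $A$, $B$, $C$. Splitting the edges $AB$ and $BC$, one at a time, gives
\[
\Delta_A+\Delta_B=0,\qquad \Delta_B+\Delta_C=0.
\]
Next, replace $B$ by a triangle $B_1B_2B_3$, with $B_1$ adjacent to $A$ and $B_2$ adjacent to $C$. Make $B_3$ positive, and split both $AB_1$ and $CB_2$. The graphs that result have two vertices fewer than $\Gamma$. So by \eqref{eq:split} and induction, the sum of $\Delta$ over the four ways of giving opposite signs to $A,B_1$ and opposite signs to $C,B_2$ is zero. One of the four terms has an entirely positive triangle, and vanishes. The other three give
\[
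\Delta_A+\Delta_B+\Delta_C=0.
\]
Therefore, $\Delta_A=\Delta_B=\Delta_C=0$.
\end{proof}

The sutures of a graph half are all meridians. We next produce sutures of other slopes. Let $\eta$ be a knot in a half $M$, and let $M(a)$ be the result of surgery on $\eta$ with slope $a$. Take a short boundary-parallel arc that runs from $R_-$ to $R_+$ across a suture, and let $\kappa\subset M(a)$ be a band sum of this arc with the core of the surgery. Let $M[a]$ be the exterior of $\kappa$, with one new meridional suture; we suppress the band from the notation. Equivalently, $M[a]$ is the exterior in $M$ of $\eta$ and an arc joining $\eta$ to a suture. The new part of its boundary is a tube that ends in a punctured torus. This punctured torus carries a closed suture of slope $a$, and the old suture makes a detour along the tube and once around the punctured torus, also with slope $a$. The same construction applies to several disjoint knots at once.

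\begin{lem}\label{lem:slopes}
Let $M$ be a half, and let $M'$ be an arbitrary half on the other side of $F$.
\begin{enumerate}
\item Suppose that $M$ is a graph half and that none of the slopes $a_1,\ldots,a_k$ is a meridian. Then there are a graph half $\Gamma$ and a constant $c>0$, independent of $M'$, such that $\Delta(\Gamma,M')=c\,\Delta(M[a_1,\ldots,a_k],M')$.
\item Let $a'$ be dual to $a$, and suppose that $a$ has infinite order in $H_1(M[a']\cup M')$. Then, for suitable bands and a suitable orientation of $a$,
\[
\lim_{n\to\infty}\tfrac1n\,|M[a'+na]\cup M'|=|M(a)\cup M'|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (1), we treat each knot $\eta$ as follows. Choose an annulus $C$ of slope $a$ on the boundary of a neighborhood of $\eta$. Run a band inside the tube, with one side under $R_+$ and the other under $R_-$, from the edge carrying the old suture to a spanning arc of $C$. Add to the graph the two circles of $\del C$, the spanning arc, and the two sides of the band. The new vertices on one side of the band are positive and those on the other side are negative. Two of them are four-valent, and we resolve each of these into two trivalent vertices of the same sign. This defines $\Gamma$.

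The band, and $C$ cut along the spanning arc, are product disks. After decomposing along them, there is a closed suture on the inner face of $C$, and the old suture runs along the band and around the outer face of $C$. The annulus complementary to $C$ in the boundary of the neighborhood of $\eta$ is now a product annulus of the kind allowed in Paragraph \ref{para:dec}. It cuts the manifold into $M[a]$ and a solid torus with two sutures of slope $a$. Since $a$ is not the meridian, the latter has non-zero sutured Floer homology \cite{Juh3}. Its dimension, and the change in the number of sutures, depend neither on $M'$ nor on the overall sign. This proves (1).

For (2), represent $a$ by a curve on the punctured torus of $M[a']$ that meets the sutures twice, and push a copy of it into the interior. Surgery on this copy with coefficient $\pm1/n$, relative to the surface framing, twists the sutures $n$ times along $a$ and gives $M[a'+na]$. After surgery with coefficient $0$, the curve $a$ bounds a product disk. Decomposing along this disk amounts to attaching a two-handle along $a$, and gives $M(a)$. Now apply Lemma \ref{lem:loops}(1), with $f$ the surface framing, and sum over $\mf{t}$.
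\end{proof}

\section{M\"obius bands}\label{sec:mobius}

Let $b\subset F$ be the arc given by the straight segment from $(0,0)$ to $(2,\frac12)$, which runs from $w$ to $z$. A neighborhood of $b\cup\del F$ is a pair of pants $P$. Its complement $S$ is a punctured torus, bounded by a curve $s$. Let $e$ be the circle $x=\frac12$. The involution $\tau$ preserves $P$, $S$ and $e$. The circle $e$ meets $b$ in $(\frac12,\frac18)$ and $(\frac12,\frac38)$, so it meets $s$ four times. The fixed points of $\tau$ on $e$ are $(\frac12,\frac14)$ and $(\frac12,\frac34)$, and both lie in $S$.

Let $E=F\times[-1,0]$, with the suture $s\times\{-1\}$ and with $S\times\{-1\}=R_+$. Let $E'=F\times[0,1]$, with the suture $s\times\{1\}$ and with $S\times\{1\}=R_-$. These are graph halves: the two ends meet at a vertex, which is joined by an edge to a core of the solid torus. Put $Y_+=E\cup E'$, with one suture on each component of $\del F$, and $Y_-=\overline{E}\cup E'$, with no sutures there. On any level copy of $e$, we write $g$ for the meridian and $f$ for the longitude given by $F$. Let $Y_n$ be the result of surgery with slope $g+nf$ on $e\times\{0\}\subset Y_+$.

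\begin{lem}\label{lem:count}
We have $|Y_-|=0$ and $|Y_+|=2$, and $\SFH(Y_+)$ is supported in a single $\SpinC$ structure. For $n\geq1$, we have $16n-8\leq|Y_n|\leq16n$.
\end{lem}

\begin{proof}
In the handlebody $Y_-$, the surface $R_-=S\times\{\pm1\}$ is homologous, relative to the sutures, to the annulus $s\times[-1,1]$. So $Y_-$ is not taut. In $Y_+$, this annulus becomes a product annulus of the allowed kind once we push it slightly into $P\times[-1,1]$. It cuts $Y_+$ into the product $P\times I$, and $S\times I$ with three parallel sutures. The proof of Lemma \ref{lem:double} shows that the latter has two generators in the same $\SpinC$ structure, since $[s]=0$ in $H_1(S)$.

The shear $(x,y)\mapsto(x,y+x)$ is a Dehn twist of $F$ along $e$. So $Y_n$ is $F\times[-1,1]$ with $R_+=(S\times\{-1\})\cup(P_n\times\{1\})$, where $P_n$ is the pair of pants around the segment $b_n$ from $(0,0)$ to $(2,\frac12\pm2n)$. Parametrize $b$ and $b_n$ by $x\in[0,2]$. Their interiors cross $2n-1$ times with equal parameters, and $n$ times with each of the differences $1$ and $-1$. These $4n-1$ crossings all have the same sign.

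We build $Y_n$ from a thickening of $R_+$. A one-handle with cocore $b\times I$ turns $S\times I$ into $F\times I$, and a second, vertical, one-handle joins this to $P_n\times I$. Two two-handles then fill the space between the two pieces. One corresponds to a loop around $w$. The other corresponds to the loop that follows $b_n$, goes around $z$, and returns. Their attaching circles meet the first belt circle in $1$ and $2(4n-1)+1$ points respectively, and each meets the second belt circle twice. This gives a Heegaard diagram with $2+2(8n-1)=16n$ generators, which is admissible because $H_2(Y_n)=0$. The upper bound follows.

For the lower bound, weight the $\SpinC$ structures by the character $H_1(F)\to\{\pm1\}$ that records the parity of the intersection number with the arc $\{0\}\times[\frac12,1]$. This arc is disjoint from $b$ and $b_n$. The weighted Euler characteristic of $\SFH(Y_n)$ is the determinant of the matrix of weighted intersection numbers between attaching circles and belt circles \cite{FJR}. Going once around $w$ or $z$ reverses the weight. So the two points at which an attaching circle meets the second belt circle, which have opposite signs, add up to $\pm2$. For the same reason, the $2(4n-1)$ points that come from crossings all contribute with the same sign. The rows of the matrix are therefore $(\pm1,\pm2)$ and $(\pm(8n-2)\pm1,\pm2)$, and its determinant is at least $16n-8$ in absolute value.
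\end{proof}

Let $M$ be obtained from $E$ by surgery with slope $2g+f$ on $e\times\{-\frac12\}$. The curve $f$ bounds a M\"obius band in the surgery solid torus. Together with the vertical annulus below it, this forms a M\"obius band $\mc{B}\subset M$ with boundary $e\times\{-1\}$. Let $\kappa\subset\mc{B}$ be a non-separating arc whose ends lie close together on opposite sides of the suture. Its exterior $M^\#$ is a half of the form $E[2g+f]$. In it, $\mc{B}$ becomes a disk $\mc{D}$, which meets the sutures six times: four times on $s$, and twice on the meridian of $\kappa$. By Paragraph \ref{para:dec}, there are three gradings with respect to $\mc{D}$, and we number them $A=-1,0,1$.

Restricting a $\SpinC$ structure to $\mc{B}$ gives an element of a torsor over $H^2(\mc{B},\del\mc{B};\Z)=\Z/2\Z$. We call this element its \emph{parity}. Two $\SpinC$ structures have the same parity if and only if their difference has even intersection number with $\mc{B}$.

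\begin{lem}\label{lem:middle}
There is a parity, which we call even, such that for every half $M'$ and either gluing, the even part of $\SFH(M\cup M')$ is isomorphic to the part of $\SFH(M^\#\cup M')$ in grading $A=0$. The isomorphism respects the restrictions of $\SpinC$ structures to $M'$. The same holds for $\overline{M}$ and $\overline{M^\#}$.
\end{lem}

\begin{proof}
Take a diagram for $M^\#\cup M'$, and cap off the boundary circle corresponding to the meridian $m$ of $\kappa$ by a disk. This gives a diagram for $M\cup M'$, which we may assume to be admissible. A domain that covers the new disk $j$ times changes the $\SpinC$ structure on $M^\#\cup M'$ by $j[m]$. Since $\mc{B}$ is one-sided, $[m]\cdot\mc{D}=\pm2$. So $A$ filters the complex of $M\cup M'$, the associated graded complex is that of $M^\#\cup M'$, and the higher differentials change $A$ by non-zero even amounts. The value of $A$ modulo two is determined by the parity. As the first page is supported in gradings $-1,0,1$, the part with even $A$ is concentrated in grading $0$, and survives unchanged.
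\end{proof}

\begin{lem}\label{lem:swap}
The involution $\tau$ extends to a diffeomorphism of $M$ that preserves $R_+$, $R_-$ and $\mc{B}$, and exchanges the two parities. The same holds for $\overline{M}$.
\end{lem}

\begin{proof}
The map $\tau\times\mathrm{id}$ acts as the elliptic involution on the boundary of a neighborhood of the surgery curve. So it extends over the surgery solid torus $S^1\times D^2$ as complex conjugation in both factors, and this preserves the M\"obius band $\{(e^{2i\theta},te^{i\theta})\mid-1\leq t\leq1\}$. The fixed set on $\mc{B}$ consists of an isolated point and an arc. The arc is part of the axis of $\tau$, and its two ends lie in $S\times\{-1\}$.

Choose an invariant metric, and let $v$ be a generic unit vector field along $\mc{B}$ with the standard boundary values, chosen to be invariant. The difference between the parities of $v$ and $\tau_*v$ is the number, modulo two, of points at which $v=-\tau_*v$. The set of these points is invariant under $\tau$, so we need only count its fixed points. These are the fixed points at which $v$ is perpendicular to the axis. The isolated point is not among them. At the two ends of the arc, $v$ points out of $M$ at both or into $M$ at both. So its component along the arc changes sign an odd number of times.
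\end{proof}

We make the same construction on the other side, with some additional surgeries. Fix integers $k\geq0$ and $n$, and let $e_1,\ldots,e_{k+1}\subset F$ be parallel copies of $e$, all on the same side of $e$. Let $M'$ be obtained from $E'$ by surgery with slope $2g+f$ on $e\times\{\frac12\}$ and on $e_i\times\{\frac12\}$ for $i\leq k$, and with slope $g+nf$ on $e_{k+1}\times\{\frac12\}$. The first of these curves gives a M\"obius band $\mc{B}'$ and a half $M'^\#$ as before. For a $\SpinC$ structure $\mf{s}$ on $M\cup M'$ or $\overline{M}\cup M'$, let $\varepsilon(\mf{s})=\pm1$ according as its parity along $\mc{B}$ is even or odd. Define $\varepsilon'(\mf{s})$ in the same way from $\mc{B}'$, and put
\[
\sigma(M,M')=2^{-m/2}\sum_{\mf{s}}\varepsilon(\mf{s})\varepsilon'(\mf{s})\dim\SFH(M\cup M',\mf{s}),
\]
where $m$ is again the number of sutures. Define $\sigma(\overline{M},M')$ similarly.

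\begin{thm}\label{thm:relation}
If \eqref{hyp} holds, then $\sigma(M,M')+\sigma(\overline{M},M')=0$ for all $k$ and $n$.
\end{thm}

\begin{proof}
We first show that $\Delta(M^\#,M'^\#)=0$. Join each curve $e_i\times\{\frac12\}$ to the suture by a vertical arc. Suppose that instead of doing surgery on these curves, we drill them out as in Lemma \ref{lem:slopes}, with arbitrary non-meridional slopes. Then $\Delta=0$, by Lemma \ref{lem:slopes}(1) and Theorem \ref{thm:graphs}. The slopes $2g+f$ and $g+nf$ have non-zero intersection number with the vertical disk above the corresponding curve, so they have infinite order in homology. We can therefore fill the curves back in, one at a time, by applying Lemma \ref{lem:slopes}(2) to each of the four terms of $\Delta$. In the limit, $\Delta$ remains zero.

By Lemma \ref{lem:middle}, the dimension of the even part for $M$ is the total dimension for $M^\#$, minus the dimensions for the decompositions of $M^\#$ along $\mc{D}$ and $-\mc{D}$. Applying this on both sides, and extending $r$ bilinearly, we get
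\[
\sigma(M,M')=r(W,W'),\qquad\sigma(\overline{M},M')=r(\overline{W},W').
\]
Here $W$ is a real linear combination of $M^\#$, its two decompositions, and $M$, and $W'$ is the analogous combination for $M'$.

Cutting along $\mc{B}$ turns $M$ into $F\times I$. So each constituent of $W$ or $W'$, other than $M^\#$ and $M'^\#$, is a copy of $F\times I$ with surgeries on parallel copies of $e$ and with some sutures on the far end. If one of these sutures is contractible, then $r$ and $r^\tau$ vanish by Paragraph \ref{para:sut}. Otherwise, we may discard the sutures that are parallel to $\del F$, since such sutures are supplied in the gluing. Every non-peripheral simple closed curve in $F$ is isotopic to its image under $\tau$ \cite{Rub}, so the remaining sutures can be made invariant. After we stack the copies of $e$ vertically, $\tau\times\mathrm{id}$ also extends over the surgeries. Hence the half is symmetric. It follows that $\Delta(W,W')$ is a multiple of $\Delta(M^\#,M'^\#)$, and is zero.

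Finally, Lemma \ref{lem:swap} identifies the gluing by $\tau$ with the gluing by the identity, by a diffeomorphism that reverses $\varepsilon$ and preserves $\varepsilon'$. So $r^\tau(W,W')=-\sigma(M,M')$, and likewise for $\overline{W}$. Therefore, $\Delta(W,W')=2\sigma(M,M')+2\sigma(\overline{M},M')$.
\end{proof}

\begin{thm}\label{thm:main}
There is a knot $K\subset S^3$, meeting the Heegaard torus transversely in two points, such that $\dim\whhfk(K,\F_2)\neq\dim\whhfk(K^\tau,\F_2)$.
\end{thm}

\begin{proof}
Suppose that \eqref{hyp} holds. Let $Z_\pm$ be the complement in $Y_\pm$ of a solid torus around $e\times\{0\}$ that contains all the surgery curves. The classes $f$ and $g$ are independent in $H_1(Z_\pm;\Q)$, since $f$ is non-zero in $H_1(F;\Q)$, while $g$ maps to zero there and meets a vertical annulus once. So Lemma \ref{lem:loops} applies in full. We let $\mf{t}$ run over the $\SpinC$ structures of both $Z_+$ and $Z_-$.

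Let $\Lambda$ be the ring of symmetric Laurent polynomials over $\Z$ in $x$ and $y$. Associate $x^ay^b+x^by^a$ to the loop $\lp{a,b}$, and $(xy)^n$ to the loop $\lp{n}$. By Lemma \ref{lem:loops}(3), each $h_{\mf{t}}$ defines a linear function on $\Lambda$. By Paragraph \ref{para:loops}, merging corresponds to multiplication.

The surgered solid torus is the merge of a manifold $Q$ with the $k+1$ additional solid tori. Here $Q$ is the merge of the two surgery solid tori that meet $\mc{B}$ and $\mc{B}'$, so it is the twisted $I$-bundle over the Klein bottle. Its invariant is $\whcfd(Q)=\lp{0,2}\oplus\lp{1,1}$. Each of the two $\SpinC$ structures on $Q$ has a non-zero invariant, so each carries one of the two loops; compare \cite{BGW}. Let $\ell$ be $1$ on the $\SpinC$ structure of the first loop, and $-1$ on that of the second.

Let $e_0$ be a parallel copy of $e$ on the side away from the $e_i$. Modulo two and relative to the boundary, $\mc{B}+\mc{B}'$ is homologous to the sum of the Klein bottle in $Q$ and the annulus $e_0\times[-1,1]\subset Z_\pm$. The homology can be chosen to avoid the $k+1$ additional surgery curves. Moreover, the difference of the two $\SpinC$ structures on $Q$ has odd intersection number with the Klein bottle. Hence
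\[
2^{-m/2}\,\varepsilon(\mf{s})\varepsilon'(\mf{s})=\theta(\mf{s}|_{Z_\pm})\,\ell(\mf{s}|_Q)
\]
for a nowhere zero function $\theta$. This identity already holds on the complement of the additional curves, so $\theta$ does not depend on $k$ or $n$. Put $\Psi=\sum_{\mf{t}}\theta(\mf{t})h_{\mf{t}}$. Weighted by $\ell$, the invariant of $Q$ is $(x^2+y^2)-2xy$. So Theorem \ref{thm:relation} says that
\[
\Psi\bigl((x-y)^2(x+y)^k(xy)^n\bigr)=0\qquad\text{for all }k\geq0\text{ and }n\in\Z.
\]

The elements $(x+y)^k(xy)^n$ span $\Lambda$, and a symmetric Laurent polynomial that vanishes on $x=y$ is divisible by $(x-y)^2$ in $\Lambda$. Therefore, $\Psi\lp{a,b}$ depends only on $a+b$. Choosing $a$ large, we see from Lemma \ref{lem:loops}(2) that it increases by $\sum_{\mf{t}}\theta(\mf{t})c_{\mf{t}}$ whenever $a+b$ increases by one. Comparing $\lp{n,n}$ with $\lp{0,0}$ gives
\[
\sum_{\mf{t}}\theta(\mf{t})\bigl(h_{\mf{t}}\lp{n}-nc_{\mf{t}}-h_{\mf{t}}\lp{0}\bigr)=0\qquad\text{for all }n\geq0.
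\]
By Lemma \ref{lem:loops}(1), the term indexed by $\mf{t}$ vanishes if $h_{\mf{t}}\lp{0}=0$. By Lemma \ref{lem:count}, this is the case for all $\mf{t}$ but one. So the remaining term vanishes as well.

Now add up the equations $h_{\mf{t}}\lp{n}=nc_{\mf{t}}+h_{\mf{t}}\lp{0}$ over the $\SpinC$ structures of $Z_+$. We find that $|Y_n|=cn+|Y_+|=cn+2$ for some constant $c$. The lower bound in Lemma \ref{lem:count} forces $c\geq16$, and then $|Y_1|\geq18$ contradicts the upper bound.
\end{proof}

\begin{thm}\label{thm:last}
For every $l\geq1$, there are genus two mutant $l$-component links $L,L'\subset S^3$ for which the dimensions of $\whhfl(L,\F_2)$ and $\whhfl(L',\F_2)$ differ by an arbitrarily large amount. For these links, $\whhfl(L,\Z,\mf{o})$ and $\whhfl(L',\Z,\mf{o}')$ are not isomorphic as ungraded groups, for any orientation systems $\mf{o}$ and $\mf{o}'$. Furthermore, there are genus two mutant knots $J,J'\subset S^3$ such that $\dim\whhf(S^3_n(J))\neq\dim\whhf(S^3_n(J'))$ for every integer $n$.
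\end{thm}

\begin{proof}
Let $K$ be as in Theorem \ref{thm:main}, and let $d=\dim\whhfk(K)-\dim\whhfk(K^\tau)\neq0$. Inside a small ball that misses $T$, take the connected sum with $j$ figure-eight knots, and add $l-1$ split unknots. This commutes with the mutation, and it multiplies $d$ by $5^j2^{l-1}$. Each of the integral complexes reduces modulo two to the complex over $\F_2$ \cite{Sar}. So by the universal coefficient theorem, each ungraded integral group determines the dimension over $\F_2$.

Lemma \ref{lem:eight}, applied to a knot exterior with a ball removed, gives
\[
\dim\whhf(S^3_n(J\#4_1))=\dim\whhf(S^3_n(J))+2\dim\whhfk(J)
\]
for every knot $J$ and every integer $n$. So if $J$ is the connected sum of $K$ with $j$ figure-eight knots, then the dimensions for the $n$-surgeries on $J$ and $J^\tau$ differ by $d_n+\frac12(5^j-1)d$, where $d_n$ is the corresponding difference for $K$. The numbers $d_n$ are bounded, by the large surgery formula. Hence a single large $j$ works for all $n$.
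\end{proof}

We end by comparing the argument with the two cases in which invariance is known. Section \ref{sec:mobius} needs two features of the suture $s$. First, reversing the signs on one side changes the Floer homology, as in Lemma \ref{lem:count}. Second, $\tau$ has two fixed points in the same region, as in Lemma \ref{lem:swap}. On a closed torus, the first feature is absent, because the two regions determined by a pair of parallel sutures are exchanged by an isotopy. On a Conway sphere divided into two pairs of pants, the second is absent, because a rotation that preserves both regions has one fixed point in each. The twice-punctured torus has both.

\end{document}
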